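\documentclass[aps,pra,twocolumn,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{tikz}

\begin{document}

\title{A fiber-integrated quantum memory for telecom light without a Raman noise floor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We show theoretically how to store and retrieve telecom pulses in a fiber cavity with complete switching, an unchanged spectrum, and arbitrarily little Raman noise.
We first treat single-core cavities switched by Bragg-scattering four-wave mixing, and prove a noise floor that holds for all control pulse shapes and all dispersion profiles.
For a flat Raman spectrum its sharp leading-order value is $\sqrt3\,\rho$ photons per converted photon, where $\rho$ is the noise per mode per radian of cross-phase modulation.
We then design a twin-core cavity in which the control occupies the core that the photon avoids.
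A control with peak nonlinear phase $\Phi$ adds $\rho(\Phi-\sqrt{\Phi^2-\pi^2})/2$ photons to leading order, and we prove that no single-pass switch based on cross-phase modulation adds fewer.
At $\Phi=4\pi$ this is 8.7 times below the single-core floor and 7.9 times below a Sagnac switch, for the same glass and detuning.
\end{abstract}

\maketitle

\section{Introduction}

Quantum repeaters~\cite{Duan2001} and synchronized photon sources~\cite{Nunn2013} need a memory that returns a photon when asked, with high probability and without adding photons of its own.
In a fiber network it should do so at telecom wavelengths.
Erbium-doped fiber~\cite{Saglamyurek2015} and lithium niobate resonators~\cite{Yang2026} store such light as a material excitation, the latter with 23\% efficiency.
When microseconds of storage are enough, the photon can simply circulate in a switched cavity, as it does in free-space multiplexed sources~\cite{Kaneda2019}.

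Fiber cavities have been switched optically in two ways.
The first uses Bragg-scattering four-wave mixing (BSFWM) to shift the photon into the reflection band of the mirrors, and reached 73\% efficiency in the near infrared~\cite{Bustard2022}.
Bonsma-Fisher \emph{et al.}~\cite{BF2023} brought it to the telecom band, with efficiencies of 11.3\% and 12.7\% and signal-to-noise ratios (SNRs) of 12.8 and 7.0 in two devices.
Raman scattering of the controls was the main noise source, and spectral fidelities below 0.9 were attributed to cross-phase modulation (XPM).
A later O-band version lowered the noise by working on the anti-Stokes side, at 10.9\% internal efficiency~\cite{BF2024}.
Long controls, or controls that walk through the signal~\cite{Christensen2018}, can in principle make the conversion complete.
The second way uses XPM in a Sagnac loop~\cite{Hall2011}.
With two such loops, Compagnini \emph{et al.}~\cite{Compagnini2026} obtained 90\% input-output transmission and an 18.5\,$\mu$s lifetime, and kept the noise very low with a far-detuned control at 1060\,nm.

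Raman noise has been calculated for both BSFWM~\cite{Friis2017,Korsgaard2024} and Sagnac switches~\cite{Huang2012}.
In both, the photon travels with the control until it has acquired a nonlinear phase of order one, and it collects a proportional amount of noise.
The established remedies are detuning, cooling and crossed polarizations, all of which lower the constant of proportionality.
They leave open how little noise a memory can add once that constant is fixed.

Here we answer this question for two cavities.
For the single-core BSFWM cavity we find the lowest noise allowed by any pair of control pulses and any dispersion, and it is not zero.
We then give a twin-core cavity that switches completely while its noise falls as the inverse of the control power, and show that its tradeoff between noise and power is exactly optimal.
The same design suppresses XPM distortion and tolerates errors in the control.
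Our results are analytical and hold within the standard propagation model stated below; we report no experiment or simulation.

The twin-core switch builds on the nonlinear directional coupler~\cite{Jensen1982} and on interaction-free, or Zeno, switching~\cite{Kwiat1995,Huang2010,McCusker2013}, which was developed in $\chi^{(2)}$ devices to protect a signal from loss and decoherence.
Our optimality proof adapts a known quantum speed limit~\cite{Anandan1990,Liu2021,Hornedal2023}.
To our knowledge, the two Raman noise limits and the memory that attains the lower one are new.

\section{Single-core cavity}
\label{sec:single}

In the memory of Ref.~\cite{BF2023}, controls $p$ and $q$ convert a signal $s$ to a trapped field $t$ and back, with $\omega_p-\omega_q=\omega_t-\omega_s$.
Three phonon bands scatter control light into $s$ or $t$.
We label them $+$, $0$ and $-$, for the frequencies $\omega_p-\omega_s$, $\omega_p-\omega_t=\omega_q-\omega_s$ and $\omega_q-\omega_t$.
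In that experiment they lie at 39, 35 and 31\,THz.
Band $j$ has Raman gain coefficient $g_j$ and spontaneous coefficient $r_j>0$.
For a thermal phonon number $\bar n_j$, we have $r_j=g_j(\bar n_j+1)$ on the Stokes side, where $g_j>0$, and $r_j=|g_j|\bar n_j$ on the anti-Stokes side, where $g_j<0$.

Throughout, we use the usual Langevin model~\cite{Lin2007,Huang2012,Korsgaard2024}.
The controls are classical and co-polarized with the signal, and the Raman coefficients are constant across each band.
Pair generation and cascaded conversion are taken to be phase mismatched.
In each operation the light passes once through the pumped glass.
Passive loss is lumped at the mirrors, giving a survival probability $R$ per round trip.

Collect the weak-field annihilation operators, for all guided modes and retarded times $\tau$, in a vector $a(z)$.
In a switch of length $L$,
\begin{equation}
\partial_z a=\left(iH+\tfrac12\Gamma\right)a+F .
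\label{eq:langevin}
\end{equation}
The Hermitian operators $H(z)$ and $\Gamma(z)$ describe lossless propagation and Raman gain.
The noise $F$ is independent of the input and delta-correlated in $z$, with normally ordered covariance $W(z)$.
Inner products $\langle\cdot|\cdot\rangle$ include a sum over guided modes and an integral over $\tau$.

To find the noise in a normalized output mode $f$, we propagate that mode backward:
\begin{equation}
\partial_z\chi=\left(iH-\tfrac12\Gamma\right)\chi,\qquad \chi(L)=f .
\label{eq:adjoint}
\end{equation}
Then $\partial_z\langle\chi|a\rangle=\langle\chi|F\rangle$.
A normalized input mode $h$ therefore reaches $f$ with efficiency $\eta=|\langle\chi(0)|h\rangle|^2$, and the mean number of noise photons in $f$ is
\begin{equation}
n=\int_0^L\langle\chi|W\chi\rangle\,dz .
\label{eq:noise}
\end{equation}
All of our noise figures refer to the mode of the retrieved photon, since this is the noise that no filter can separate from it.

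For BSFWM with control envelopes $A_{p,q}(z,\tau)$, the off-diagonal element of $H$ is $H_{ts}=\kappa A_pA_q^*$, where $\kappa=\kappa_1+i\kappa_2$.
Here $\kappa_1\simeq2\gamma$, with $\gamma$ the fiber nonlinearity, and the small $\kappa_2$ comes from the delayed response at $\omega_p-\omega_q$.
The diagonal blocks of $H$ contain dispersion, walk-off, phase mismatch and XPM, and we leave them arbitrary.
With $x=A_p^*\chi_t$ and $y=A_q^*\chi_s$, the noise is $\langle\chi|W\chi\rangle=\int S\,d\tau$, where
\begin{equation}
S=r_0|x+y|^2+r_+|A_p\chi_s|^2+r_-|A_q\chi_t|^2 .
\label{eq:S}
\end{equation}
The amplitudes $x$ and $y$ interfere because the processes $p\to t$ and $q\to s$ involve the same phonon.
The operator $\Gamma$ has the same form, with $g_j$ in place of $r_j$.

Our first result is that every read or write operation with conversion efficiency $\eta$ obeys
\begin{equation}
n\ge n_F\,\eta,\qquad n_F=\frac{1}{\kappa_1/\nu+c},
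\label{eq:floor}
\end{equation}
where, with $\bar r=\sqrt{r_+r_-}$,
\begin{align}
\nu&=\sqrt{\bar r^{\,2}+2r_0\bar r},\\
c&=\frac{|\kappa_2|}{\bar r}+\frac{|g_0|}{r_0}+\frac{|g_0|}{\sqrt{8r_0\bar r}}+\max_\pm\frac{|g_\pm|}{r_\pm}.
\end{align}
The floor $n_F$ does not depend on the shapes, chirps or powers of the controls, or on the length or dispersion of the fiber.

To prove Eq.~\eqref{eq:floor}, let $\varphi$ be the phase of $x^*y$.
The last two terms of Eq.~\eqref{eq:S} sum to at least $2\bar r|xy|$, so
\begin{align}
S&\ge r_0|x+y|^2+2\bar r|xy| \label{eq:S1}\\
&\ge 2|xy|\,(r_0+\bar r+r_0\cos\varphi) \nonumber\\
&\ge 2\nu\,|xy|\,|\sin\varphi| . \label{eq:S2}
\end{align}
The final step is the Cauchy-Schwarz inequality with $\nu^2+r_0^2=(r_0+\bar r)^2$.
The diagonal blocks of $H$ do not change $\|\chi_t\|$, so Eq.~\eqref{eq:adjoint} gives
\begin{multline}
\left|\partial_z\|\chi_t\|^2\right|\le\int d\tau\,\Big[\,2\left|\mathrm{Im}(\kappa x^*y)\right|\\
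+|g_0|\,|x|\,|x+y|+|g_-|\,|A_q\chi_t|^2\Big].
\label{eq:flow}
\end{multline}
By Eqs.~\eqref{eq:S1} and \eqref{eq:S2}, the first term is at most $(\kappa_1/\nu+|\kappa_2|/\bar r)S$.
For the second we use $|x|\le|x+y|+\sqrt{|xy|}$.
This is immediate if $|x|\le|y|$, and follows from the triangle inequality otherwise.
Together with Eq.~\eqref{eq:S1}, it gives $|x||x+y|\le S/r_0+S/\sqrt{8r_0\bar r}$.
The third term is at most $|g_-|S/r_-$.
Integration over $z$ shows that $\|\chi_t\|^2$ changes by at most $n/n_F$.
A read has $\chi_t(L)=0$ and $\|\chi_t(0)\|^2\ge\eta$, which proves the claim.
Exchanging $s\leftrightarrow t$ and $p\leftrightarrow q$ proves it for a write.

The ratio of $c$ to $\kappa_1/\nu$ is first order in the Raman response, so $n_F=\nu/\kappa_1$ to leading order.
This value is sharp.
Take a long pair of flat-top controls that travel together and begin at $\tau=0$, with a group velocity between those of $s$ and $t$, as in the time-reversing converter of Ref.~\cite{Raymer2018}.
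To zeroth order in the Raman response, the fields at $\tau>0$ obey
\begin{align}
(\partial_z+d_s\partial_\tau)\chi_s&=iJ\chi_t,\nonumber\\
(\partial_z-d_t\partial_\tau)\chi_t&=iJ\chi_s+i\Delta\chi_t .
\end{align}
Here $d_{s,t}>0$ are walk-off rates, $J=\kappa_1|A_pA_q|$, and $\Delta$ is the total phase mismatch.
We omit the XPM common to $s$ and $t$, which only shifts the wavenumber $k$ below.
For any $0<\psi<\pi$, substitution confirms the solution
\begin{equation}
(\chi_s,\chi_t)=(1,\,me^{i\psi})\,e^{ikz-\mu\tau},
\end{equation}
with $m^2=d_s/d_t$, $k=Jm\cos\psi$ and $\mu=Jm\sin\psi/d_s$, provided $\Delta=J(m-1/m)\cos\psi$.
It decays into the controls, so all of the incident $s$ light is reflected as $t$ light.
Now choose $m^4=r_+/r_-$, $|A_q|=m|A_p|$ and $\cos\psi=-r_0/(r_0+\bar r)$.
Every step from Eq.~\eqref{eq:S} to Eq.~\eqref{eq:S2} becomes an equality, and the flow from $s$ to $t$ has one sign.
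Narrowband pulses in a long fiber thus approach $\eta=1$ and $n=\nu/\kappa_1$.

For a flat spectrum, $r_j=r$, the floor is $\sqrt3\,\rho$ with $\rho=r/\kappa_1$.
For any other spectrum it is at least $\sqrt3\,\rho$ if $\rho$ is evaluated with the smallest $r_j$.
The usual arrangement has equal control powers, perfect phase matching and no walk-off.
Then $x$ and $y$ are in quadrature, complete conversion needs $JL=\pi/2$, and Eq.~\eqref{eq:S} gives $n=\pi\rho$ for a flat spectrum.
All possible pulse shaping and dispersion engineering can thus gain a factor of only $\pi/\sqrt3\approx1.8$.

Consider finally a memory with total efficiency $\eta_\mathrm{tot}$ after $N$ round trips, and define its SNR for one input photon.
Neglecting Raman gain, the read efficiency is at least $\eta_\mathrm{tot}R^{-N}$, so the read adds at least $n_F\eta_\mathrm{tot}R^{-N}$ photons.
Continuing $\chi$ back through the write and applying Eq.~\eqref{eq:flow} there adds at least $n_F\eta_\mathrm{tot}$.
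To leading order,
\begin{equation}
\mathrm{SNR}\le\frac{1}{\sqrt3\,\rho\,(1+R^{-N})}.
\label{eq:snr1}
\end{equation}
The ceiling arises because BSFWM can move a photon only where the photon overlaps the controls.
In the next section we let a passive coupling move the photon, and use the control only to block that motion.

\section{Twin-core cavity}
\label{sec:twin}

\begin{figure}
\centering
\begin{tikzpicture}[x=0.85cm,y=0.85cm,font=\footnotesize]
\draw[thick,->] (0,0) node[left]{in} -- (8,0) node[right]{out};
\node[below] at (4,0) {storage core $A$};
\draw[thick] (0.1,1) -- (1.0,1) to[out=0,in=180] (1.7,0.15) -- (2.7,0.15) to[out=0,in=180] (3.4,1);
\draw[thick] (4.6,1) to[out=0,in=180] (5.3,0.15) -- (6.3,0.15) to[out=0,in=180] (7.0,1) -- (7.9,1);
\foreach \x in {0.4,0.5,0.6,0.7,7.3,7.4,7.5,7.6} \draw (\x,0.85) -- (\x,1.15);
\node at (2.2,0.45) {$B$};
\node at (5.8,0.45) {$B$};
\draw[->] (0.1,1.45) -- (0.8,1.45) node[right]{write};
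\draw[->] (4.4,1.45) -- (5.1,1.45) node[right]{read};
\end{tikzpicture}
\caption{Twin-core cavity. With the controls off, each coupler exchanges cores $A$ and $B$, and light circulates between the two mirrors. A control pulse in $B$ blocks the exchange, so the signal stays in $A$ and enters or leaves the cavity.}
\label{fig:twin}
\end{figure}

The second cavity is drawn in Fig.~\ref{fig:twin}.
A storage core $A$ passes through two couplers, each with a side core $B$ that carries a fiber Bragg grating at its outer end.
Without a control, each coupler transfers signal light completely from one core to the other.
Light between the gratings is then trapped.
To write, a control is sent along the left core $B$ as the signal arrives in $A$.
Its XPM detunes the coupler, so the signal remains in $A$ and joins the trapped path.
To read, the same is done at the right coupler.
There is one control wavelength and no frequency conversion.

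We assume that the coupler is frequency independent over the signal band, and that the control, at a much shorter wavelength, stays in $B$.
Couplers that split telecom light and pass a 1060\,nm control are already used in Ref.~\cite{Compagnini2026}.
We return to errors in both assumptions below.

First we ask how quiet any XPM switch can be.
Let $H_0(z)$ describe arbitrary lossless linear optics, with any number of modes and any dispersion.
Let $V(z)\ge0$ be the XPM phase per unit length, an operator set by the overlap of the control intensity with the signal modes.
Raman gain and noise are set by the same overlap, so
\begin{equation}
H=H_0+V,\qquad \Gamma=\epsilon V,\qquad W=\rho V,
\label{eq:xpm}
\end{equation}
with $\epsilon=g/\kappa_1$ and $\rho=r/\kappa_1$ at the chosen detuning.
We write $w=1-i\epsilon/2$, and let $v(z)$ be the largest value of $V(z)$ over modes and times.
Define the peak phase $\Phi$ and the \emph{exposure} $\xi$ by
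\begin{equation}
\Phi=\int_0^L v\,dz,\qquad \xi=\int_0^L\langle V\rangle\,dz,
\end{equation}
where $\langle V\rangle=\langle\chi|V\chi\rangle/\|\chi\|^2$.
Equation~\eqref{eq:adjoint} gives $\partial_z\ln\|\chi\|^2=-\epsilon\langle V\rangle$.
The Raman gain $G=\|\chi(0)\|^2$ and the noise are therefore exactly
\begin{equation}
G=e^{\epsilon\xi},\qquad n=\rho\,\frac{e^{\epsilon\xi}-1}{\epsilon}\simeq\rho\,\xi .
\label{eq:Gn}
\end{equation}
For either sign of $\epsilon$, the noise increases with the exposure.

In a memory, the input mode $h$ of a switch must not reach its output mode $f$ when the control is off.
Suppose it does so with efficiency $G\sin^2\theta$ when the control is on, where $0\le\theta\le\pi/2$.
We claim that
\begin{equation}
\theta^2\le|w|^2\,\xi\,(\Phi-\xi).
\label{eq:limit}
\end{equation}
In particular, complete switching, $\theta=\pi/2$, requires $\Phi\ge\pi/|w|$ and
\begin{equation}
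\xi\ge\xi_*(\Phi)=\tfrac12\left(\Phi-\sqrt{\Phi^2-\pi^2/|w|^2}\right).
\label{eq:xistar}
\end{equation}

The proof is that of the Bhatia-Davis speed limit~\cite{Bhatia2000,Liu2021,Hornedal2023}, extended to include gain.
Let $\chi_0$ be the mode $f$ propagated backward with the control off.
The angle $\arccos(|\langle\chi_0|\chi\rangle|/\|\chi\|)$ is zero at $z=L$.
It is at least $\theta$ at $z=0$, because $h$ is orthogonal to $\chi_0(0)$.
In the interaction picture of $H_0$, $\chi_0$ is constant and $\partial_z\chi=iw^*V\chi$.
The angle changes no faster than the norm of the part of $\partial_z\chi/\|\chi\|$ orthogonal to $\chi$~\cite{Anandan1990}, which is $|w|(\langle V^2\rangle-\langle V\rangle^2)^{1/2}$.
Since $V^2\le vV$,
\begin{equation}
\theta\le|w|\int_0^L\sqrt{\langle V\rangle\,(v-\langle V\rangle)}\;dz .
\end{equation}
The Cauchy-Schwarz inequality now gives Eq.~\eqref{eq:limit}.

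In a Sagnac switch half of the mode receives a $\pi$ phase shift, so $\Phi=\pi$ and $\xi=\pi/2$ to leading order.
This is the low-power end of the curve $\xi_*(\Phi)$.
At high power the curve falls to zero as $\pi^2/(4|w|^2\Phi)$.

Our main result is that the twin-core cavity attains the whole curve.
For every $\Phi>\pi/|w|$ and every $\epsilon$, there is a coupler that exchanges the cores exactly when the control is off, keeps the signal in $A$ without distortion when it is on, and has an exposure as close to $\xi_*(\Phi)$ as desired.

We use a control that is flat over the signal window, including any walk-off.
Then $V=v(z)\,\mathrm{diag}(0,1)$ in the basis $(A,B)$.
Choose a smooth angle $\alpha(z)$ that vanishes at both ends, lies strictly between $0$ and $\pi/4$ elsewhere, and satisfies
\begin{equation}
|w|\int_0^L v\,\sin\alpha\cos\alpha\;dz=\frac{\pi}{2}.
\label{eq:area}
\end{equation}
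Define
\begin{equation}
O=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},\qquad
X=\begin{pmatrix}0&w\\ w^*&0\end{pmatrix},
\end{equation}
and take the passive coupler to be
\begin{equation}
H_0=-i(\partial_zO)O^{T}-v\sin\alpha\cos\alpha\;OXO^{T}.
\label{eq:design}
\end{equation}
Here $v(z)$ is the design value, so $H_0$ is the same with the control on or off.
The first term is a counterdiabatic coupling~\cite{Berry2009}.
At $w=1$ the second corresponds to the geodesic construction of Ref.~\cite{Hornedal2023}.
The matrix $H_0$ is Hermitian, and a $z$-dependent rephasing of core $B$ makes it real without changing $V$.
It thus describes an ordinary reciprocal coupler, with a varying core spacing and propagation-constant mismatch.

Set $a=Ob$, so that $a=b$ at both ends.
With the control off,
\begin{equation}
\partial_zb=-iv\sin\alpha\cos\alpha\;Xb .
\end{equation}
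Because $X^2=|w|^2$, Eq.~\eqref{eq:area} gives $a(L)=-i(X/|w|)\,a(0)$.
This is a complete exchange of the cores, and by reciprocity it is also complete in the backward direction.
With the control on, the generator gains the term $iwO^TVO$, and
\begin{equation}
\partial_zb=iv\begin{pmatrix}w\sin^2\alpha&0\\ (w-w^*)\sin\alpha\cos\alpha&w\cos^2\alpha\end{pmatrix}b+O^TF .
\label{eq:on}
\end{equation}
The upper right entry vanishes.
The component $b_2$, which collects most of the Raman noise, therefore never feeds the signal component $b_1$.
At every time in the window,
\begin{equation}
a_A(L,\tau)=e^{iw\xi}a_A(0,\tau)+\text{noise},
\label{eq:io}
\end{equation}
where $\xi=\int v\sin^2\alpha\,dz$, and the gain and noise are those of Eq.~\eqref{eq:Gn}.
The factor $e^{iw\xi}$ does not depend on $\tau$, so every pulse shape is preserved.

Now let $\alpha$ ramp up to a constant $\alpha_0$ and ramp down again.
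For short enough ramps, Eq.~\eqref{eq:area} has a solution $\alpha_0<\pi/4$ by continuity, since $|w|\Phi/2>\pi/2$.
As the ramps shrink to lumped couplers,
\begin{equation}
\sin2\alpha_0\to\frac{\pi}{|w|\Phi},\qquad \xi\to\Phi\sin^2\alpha_0=\xi_*(\Phi).
\end{equation}
This proves the result to all orders in the Raman gain, on both the Stokes and anti-Stokes sides.
At $\Phi=4\pi$ and small $\epsilon$, only 1.6\% of the signal mode lies in the pumped core, and $\xi_*=0.20$.

Combining a write, $N$ round trips and a read gives
\begin{equation}
\eta_\mathrm{tot}=G^2R^N,\qquad n_\mathrm{tot}=n\,(1+GR^N).
\label{eq:memory}
\end{equation}
For mirrors with flat reflectivity, the noise-subtracted spectral fidelity of Ref.~\cite{BF2023} equals one.
As $\Phi$ grows, $\eta_\mathrm{tot}\to R^N$ and $n_\mathrm{tot}\to0$.
To leading order,
\begin{equation}
\mathrm{SNR}=\frac{1}{\xi_*\,\rho\,(1+R^{-N})}.
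\label{eq:snr2}
\end{equation}
We may place the single control at the quietest of the three BSFWM detunings.
The SNR then exceeds the ceiling of Eq.~\eqref{eq:snr1} by the factor $\sqrt3/\xi_*$ at every storage time.
Table~\ref{tab:compare} compares the switches.

\begin{table}
\caption{Calculated noise per complete switching operation, and efficiency when the control power is wrong by 20\%. Values are to leading order in the Raman response, with a flat Raman spectrum for BSFWM.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lcc}
Switch & $n/\rho$ & Efficiency\\
\colrule
BSFWM, usual arrangement & 3.14 & 0.905\\
BSFWM, any controls & $\ge1.73$ & --\\
Sagnac loop, $\Phi=\pi$ & 1.57 & 0.905\\
Twin core, $\Phi=2\pi$ & 0.42 & $\ge0.979$\\
Twin core, $\Phi=4\pi$ & 0.20 & $\ge0.995$\\
Twin core, $\Phi=10\pi$ & 0.079 & $\ge0.999$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Real controls are not flat, and their variation across the signal limited the conversion in Ref.~\cite{BF2024}.
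We treat this to leading order in the Raman response, $|\epsilon|\Phi\ll1$, with lumped ramps and no walk-off.
A time slice that sees $u$ times the design power evolves as $b(L)=e^{iM}b(0)$, where
\begin{equation}
M=\begin{pmatrix}u\xi_*&\frac\pi2(u-1)\\[2pt] \frac\pi2(u-1)&u(\Phi-\xi_*)\end{pmatrix}.
\end{equation}
With $D=\sqrt{\Phi^2-\pi^2}$ and $\Omega^2=u^2D^2+\pi^2(u-1)^2$, its switching amplitude is
\begin{equation}
T(u)=e^{iu\Phi/2}\left[\cos\frac\Omega2-i\,\frac{uD}{\Omega}\sin\frac\Omega2\right].
\label{eq:T}
\end{equation}
Hence $|T|^2\ge u^2D^2/\Omega^2$, compared with $\sin^2(\pi u/2)$ for a Sagnac loop or the usual BSFWM arrangement.
These expressions give the last column of Table~\ref{tab:compare}.
At $u=1$ the phase of $T$ has slope $\xi_*$, compared with $\pi/2$ and $\pi$ for the other two switches.
The XPM chirp caused by a small variation of the control is therefore reduced by the same factor as the noise.

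At high power the shape of the control ceases to matter.
For fixed $u>0$ and $\Phi\to\infty$, we have $uD/\Omega\to1$ and $u\Phi-\Omega\to0$, so $T\to1$.
The amplitude of $\chi$ in core $B$ never exceeds $\sin\alpha_0+\pi|u-1|/\Omega$, so the exposure of the slice is at most
\begin{equation}
2u\xi_*+2\pi^2u\Phi\,(u-1)^2/\Omega^2 .
\end{equation}
This tends to zero.
Its second term is also bounded by $\pi|u-1|\Phi/D$, because $\Omega^2\ge2\pi uD|u-1|$.
By dominated convergence, the switching efficiency and fidelity tend to one, and the exposure to zero, for any bounded profile $u(\tau)$ that is positive wherever the signal is present.
This includes a Gaussian control no longer than the signal.

Much of the benefit is available without shaping the coupler.
Take identical cores with a uniform coupling $\pi/(2L)$, and a flat control with $\Phi=\pi\sqrt{4l^2-1}$ for a positive integer $l$.
To leading order the signal population in $B$ is $\sin^2(\pi lz/L)/(4l^2)$.
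Switching is then complete, with $\xi=\Phi/(8l^2)$.
This is 0.38 for $l=2$, and tends to twice the optimum for large $l$.

Two imperfections are easy to bound.
First, suppose stray control light adds $\delta\,v$ to the XPM in both cores.
This adds a multiple of the identity to Eq.~\eqref{eq:on}, so switching remains complete and the exposure becomes $\xi_*+\delta\Phi$.
For small $\epsilon$, setting $\Phi=\pi\cosh\zeta$ turns this into $\frac\pi2[(1+\delta)e^{-\zeta}+\delta e^{\zeta}]$, whose minimum is $\pi\sqrt{\delta(1+\delta)}$.
An isolation of 30\,dB thus allows an exposure of 0.10.
Second, a Hermitian error $\delta H$ in the passive coupler changes its transfer matrix by at most $\int\|\delta H\|dz$ in norm, by Duhamel's formula.
This covers both fabrication errors and variation across the signal band.
There are four coupler passes per round trip, and leaked light leaves through open ports.
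An integrated error of 0.02\,rad therefore costs at most 0.16\% per round trip, compared with 2\% for the monolithic cavity of Ref.~\cite{BF2023}.

\section{Discussion \& Outlook}

We have found the Raman noise limits of two optically switched fiber cavities.
The single-core BSFWM cavity has a floor fixed by the glass, temperature and wavelengths.
The twin-core cavity has none within the same model, and at each peak phase it attains the least noise of any single-pass XPM switch.

The cavities of Ref.~\cite{BF2023} give a sense of scale.
Their measured SNRs of 12.8 and 7.0 must respect Eq.~\eqref{eq:snr1}, because detecting additional modes only adds noise.
For the same glass and round-trip loss, Eq.~\eqref{eq:snr2} then predicts single-mode SNRs of at least 110 and 60 at $\Phi=4\pi$, to leading order.
With the rough silica values $|\kappa_2|/\kappa_1\approx0.05$ and $|g|/\kappa_1\approx0.02$, the correction $c$ would lower these guarantees by about 15\%.
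With ideal couplers and the measured ringdown of 49 round trips, Eq.~\eqref{eq:memory} gives internal efficiencies of 98\% after one round trip and 49\% after 35.

The reduction in exposure multiplies any reduction in $\rho$, so it also applies to anti-Stokes operation~\cite{BF2024} and to a far-detuned control~\cite{Compagnini2026}.
In the latter case the measured noise is already negligible for many purposes, and tolerance to the control shape may be the more useful gain.
Our comparison with that memory concerns its switches; we do not claim a longer lifetime or a wider bandwidth.

The cost is control power.
A peak phase of $4\pi$ needs a power-length product of $2\pi/\gamma$, four times that of a Sagnac switch.
This is 4.8\,kW\,m for $\gamma=1.3$\,W$^{-1}$km$^{-1}$, or 0.63\,kW\,m for $\gamma=10$\,W$^{-1}$km$^{-1}$.
A coupler with well-matched cores will probably be much shorter than a Sagnac loop, and so will need a much higher peak power.
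Our model also omits depletion of the control by stimulated scattering at the Raman gain peak.
Taking $\epsilon\approx0.25$ there, and the customary threshold exponent of 16, suggests a practical range of $\Phi\lesssim60$ in silica, which includes every entry of Table~\ref{tab:compare}.
Dispersion and polarization rotation during storage must still be managed separately, for example with the coatings and polarization-maintaining fiber of Ref.~\cite{BF2024}.

A first test needs only one uniform coupler.
At its successive complete-switching powers, the Raman noise per mode in the signal port should fall as the control is made stronger.
Confirming this would open a route to multiplexing photon sources in fiber with control wavelengths that are otherwise too noisy to use.

\end{document}
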